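\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Rep}{\mathrm{Rep}\Gamma^d_k}
\newcommand{\Mod}{\text{\rm -Mod}}
\newcommand{\ip}{\mathbin{\underline{\otimes}}}
\newcommand{\Lip}{\mathbin{\underline{\otimes}^{\mathbf L}}}
\newcommand{\LS}{\mathbf L\mathrm{Sch}}
\newcommand{\RH}{\mathbf R\mathbb H}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\D}{\mathrm D}
\newcommand{\Hh}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}

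\begin{document}
\title{Twisted Schur functors and the classification of\\ tensor functors on polynomial representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulkarni, Srivastava and Subrahmanyam proved that the Schur functor is closed monoidal, also on derived categories. We extend their derived theorem to a finite family of twisted Schur functors, which together detect every strict polynomial functor. We then prove that the family is complete: over any commutative ring, every colimit preserving monoidal functor to representations of a group over a connected ring, or to a tensor category, factors through exactly one of its members. In characteristic $p$ we determine all symmetries of the derived functors. The symmetric group is replaced by a product of wreath products $\alpha_{p^r}\wr S_a$. As an application we find the exact range of degrees in which a given simple functor can occur in a derived internal tensor product.
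\end{abstract}

\section{Introduction}

The Schur functor $\Sch$ takes polynomial representations of general linear groups to representations of symmetric groups. Over a commutative ring $k$, its natural domain is the category $\Rep$ of strict polynomial functors of degree $d$. This category has an internal tensor product $\ip$, due to Krause~\cite{Kr}, and an internal hom $\mathbb H$, due to Touz\'e. The main theorem of Kulkarni, Srivastava and Subrahmanyam~\cite[Theorems 3.1.3, 3.1.4]{KSS} says that $\Sch$ turns these into the Kronecker product and the internal hom of $kS_d$-modules, and that the same holds for unbounded derived categories. The underived statement about $\ip$ was found independently by Aquilino and Reischuk~\cite{AR} and by Touz\'e.

\medskip

In characteristic $p$ this theorem sees only part of $\ip$, since $\Sch$ kills every simple functor whose highest weight is not $p$-restricted. One is led to ask for \emph{all} functors that turn $\ip$ into a Kronecker product, and whether together they see everything.

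\medskip

For a partition $\mu$ of $d$, let $W_\mu$ be the product of symmetric groups that permutes the equal parts of $\mu$. Put
\[
k_\mu=\begin{cases}k&\text{if }\mu=(1^d),\\
k/pk&\text{if $\mu\ne(1^d)$ and all parts of $\mu$ are powers of one prime $p$,}\\
0&\text{otherwise.}\end{cases}
\]
We define \emph{twisted Schur functors} $\Sch_\mu:\Rep\to k_\mu W_\mu\Mod$, with $\Sch_{(1^d)}=\Sch$. Our results are as follows.

\medskip

(1) {\it Monoidality} (Theorem~\ref{thm:monoidal}). Every $\Sch_\mu$ is symmetric monoidal, and so is its left derived functor $\LS_\mu$. The canonical map
\[
\LS_\mu\,\RH(X,Y)\longrightarrow\RHom_{k_\mu}(\LS_\mu X,\LS_\mu Y)
\]
is an isomorphism for all unbounded complexes if and only if $k_\mu$ is a perfect $k$-module. This is automatic for $\mu=(1^d)$, the case treated in~\cite{KSS}. Unlike $\Sch$ alone, the family detects every nonzero bounded above object of the derived category.

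\medskip

(2) {\it Completeness} (Theorems~\ref{thm:universal}, \ref{thm:class} and~\ref{thm:derived}). Each $\Sch_\mu$ has a universal property among colimit preserving monoidal functors to arbitrary abelian targets. Consequently, every such functor to representations of a group over a connected ring, to quasi-coherent sheaves on a connected scheme, or to the ind-completion of a tensor category, factors through exactly one $\Sch_\mu$. No symmetry is assumed. If the functor is exact or preserves internal homs, then $\mu=(1^d)$. Thus the underived theorem of~\cite{KSS} characterizes the Schur functor. We also give a classification at the derived level.

\medskip

(3) {\it Wreath products} (Theorem~\ref{thm:wreath}). Let $k$ be a field of characteristic $p$, and let $\mu$ consist of $a_r$ parts $p^r$ for each $r\ge0$. The cohomology of $\LS_\mu$ is a closed monoidal functor to graded representations of the finite group scheme
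\[
G_\mu=\prod_{r\ge0}\alpha_{p^r}\wr S_{a_r},\qquad \alpha_q=\operatorname{Spec}k[x]/(x^q)\subset\mathbb G_a .
\]
The group algebra of $G_\mu$ is the algebra of all natural operations on this functor. For $\mu=(1^d)$ we have $G_\mu=S_d$.

\medskip

(4) {\it Simple functors} (Theorem~\ref{thm:bound}). Over the same field, write $\lambda=\sum p^r\lambda^r$ with each $\lambda^r$ $p$-restricted. The simple functor $L(\lambda)$ occurs in $\Hh^{-i}(X\Lip Y)$ for some finitely generated $X,Y$ if and only if
\[
0\le i\le 2\sum_r(p^r-1)|\lambda^r| .
\]
The vanishing for restricted $\lambda$ is~\cite[Corollary 3.1.5]{KSS}.

\medskip

The construction of $\Sch_\mu$ is modelled on the Brauer quotient of permutation modules~\cite{Br}, which Erdmann~\cite{Er} applied to Young modules. Balmer and Gallauer~\cite{BG} made Brauer quotients into a conservative family of tensor triangulated functors. Over a field, the compatibility with tensor products in (1) is therefore known in substance. Our concern is with internal homs, general base rings, and (2)--(4). The recent preprint~\cite{Int} proves universal properties of interpolation categories of Young modules by means of \'etale algebras. It is the closest work to (2), and we claim no priority for the special case of symmetric functors to symmetric tensor categories over a field. The $\Ext$ groups dual to the cohomology of $\LS_\mu$ appear in work of Touz\'e~\cite{To18}, who also proved a Steinberg type formula for the underived internal product of simple functors. The group $\alpha_{p^r}$ in (3) was suggested by B\"okstedt's theorem $\mathrm{THH}_*(\mathbb F_p)=\mathbb F_p[x]$, read as a statement in functor homology through~\cite{PW}.

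\medskip

The proof of (2) uses a device familiar from equivariant topology: after tensoring with a suitable permutation module, only fixed points survive. The proof of (3) compares two factorizations of the natural map $\Gamma^p\to\Sym^p$. It relies on $\Ext$ calculations of Friedlander--Suslin, Cha\l upnik and Touz\'e, and does not use B\"okstedt's theorem.

\section{Strict polynomial functors and tensor functors}

Throughout, $d\ge1$ and $k$ is a commutative ring. Functors between $k$-linear categories are $k$-linear. We follow the notation of~\cite{KSS}. In particular $X_V=X(V\otimes-)$, and $X^\circ$ is the Kuhn dual of $X$.

\subsection{Young permutation modules}

A \emph{Young subgroup} of $S_d$ is a conjugate of some $S_\lambda=S_{\lambda_1}\times S_{\lambda_2}\times\cdots$. Intersections of Young subgroups are Young subgroups. Let $\Y$ be the category of permutation modules $k\Omega$, where $\Omega$ is a finite $S_d$-set whose stabilizers are Young subgroups, with all $kS_d$-linear maps. It is symmetric monoidal. Each $k\Omega$ is self-dual. Its evaluation map is the projection of $k[\Omega\times\Omega]$ onto the diagonal, followed by the augmentation $\varepsilon:k\Omega\to k$.

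Put $\Gamma^\Omega(V)=(V^{\otimes d}\otimes k\Omega)^{S_d}$. This gives $\Gamma^\lambda$ for $\Omega=S_d/S_\lambda$, and the representable functor $\Gamma^d_{k^n}$ for $\Omega=\{1,\dots,n\}^d$. The functor $k\Omega\mapsto\Gamma^\Omega$ is fully faithful and symmetric monoidal. It identifies $\Rep$ with the category of $k$-linear presheaves on $\Y$, and $\ip$ with Day convolution~\cite{Kr,AR}. Every $\Gamma^\Omega$ is a summand of a finite sum of copies of $\Gamma^d_{k^d}$.

We also use the pairing $\langle Z,X\rangle=\int^V Z(V^*)\otimes X(V)$, which is the tensor product over the Schur algebra. It preserves colimits in each variable, and
\[
\langle Z,\Gamma^d_V\rangle\simeq Z(V)\simeq\langle\Gamma^d_V,Z\rangle .
\]

\subsection{Tensor functors}

A \emph{target} is a cocomplete $k$-linear abelian monoidal category whose tensor product is $k$-linear and preserves colimits in each variable. A \emph{tensor functor} is a strong monoidal functor that preserves colimits. Neither is assumed symmetric. By the universal property of Day convolution~\cite{IK}, every strong monoidal functor from $\Y$ to a target extends, uniquely up to isomorphism, to a tensor functor on $\Rep$. The same holds with symmetries.

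We call a target \emph{admissible} if $\one\ne0$ and the evaluation $B^\vee\otimes B\to\one$ is an epimorphism for every nonzero $B$ that has a dual. The following targets are admissible.
\begin{enumerate}
\item $RG\Mod$, for a group $G$ and a commutative $k$-algebra $R$ with nonempty connected spectrum.
\item Quasi-coherent sheaves on a nonempty connected $k$-scheme.
\item The ind-completion of a tensor category, that is, of an essentially small rigid abelian monoidal category with simple unit and objects of finite length.
\end{enumerate}
In the first two cases a dualizable object is locally free of constant finite rank. In the third the evaluation is a nonzero map to a simple object.

\subsection{Derived categories}

A complex in $\Rep$ is \emph{cellular} if it is the union of subcomplexes $0=X_0\subset X_1\subset\cdots$ such that each $X_{n+1}/X_n$ is a direct sum of shifts of functors $\Gamma^\Omega$. Cellular complexes are K-projective, and every complex has a cellular resolution. They are closed under $\ip$ and under stupid truncation. We use them to compute left derived functors.

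\subsection{Frobenius twists}\label{sec:twist}

Let $k$ be a field of characteristic $p$. Write $I^{(r)}$ for the $r$-th Frobenius twist, $F^{(r)}=F\circ I^{(r)}$, and $E_r=\Ext^*(I^{(r)},I^{(r)})$. We need the following results about finitely generated functors.
\begin{enumerate}
\item[(F1)] $E_r$ has dimension one in degrees $0,2,\dots,2p^r-2$ and is zero in all other degrees. Precomposition with $I^{(1)}$ is an injection $E_r\to E_{r+1}$~\cite[Section 4]{FS}.
\item[(F2)] There is a graded isomorphism $\Ext^*(F^{(r)},G^{(r)})\simeq\Ext^*(F,G_{E_r})$, natural in $F$ and $G$. Here $G_{E_r}$ is graded by letting $\mathbb G_m$ act with weight $i$ on $E_r^i$, and the right side carries the total degree. See~\cite{Ch,To13} and~\cite[Theorem 4.6]{ToS}.
\item[(F3)] The functor $F\mapsto F(V_1\oplus\dots\oplus V_\ell)$ and the diagonal evaluation of functors of $\ell$ variables are exact and adjoint on both sides. The $\Ext$ groups between external products $\boxtimes$ satisfy the K\"unneth formula~\cite[Section 2.4]{To18}.
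\item[(F4)] The global dimension of $\Rep$ is $2(d-s)$, where $s$ is the sum of the base $p$ digits of $d$~\cite{Tot}.
\end{enumerate}

\section{Results}

\subsection{$\Sch_\mu$ is a monoidal functor}

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition of $d$ into positive parts. Then $W_\mu=N_{S_d}(S_\mu)/S_\mu$. Below, $K$ runs over the Young subgroups properly contained in $S_\mu$.

The maximal such $K$ arise by splitting one block in two, and have index $\binom{\mu_i}{j}$ with $0<j<\mu_i$. For $m>1$, the greatest common divisor of the $\binom mj$ with $0<j<m$ is $p$ if $m$ is a power of a prime $p$, and is $1$ otherwise. So $k_\mu$ is the quotient of $k$ by all the indices $[S_\mu:K]$.

\begin{definition}
For $X$ in $\Rep$ put
\[
\Sch_\mu X=\coker\Big(\bigoplus_K\Hom(\Gamma^{S_d/K},X)\longrightarrow\Hom(\Gamma^\mu,X)\Big).
\]
The map is induced by the maps $k[S_d/S_\mu]\to k[S_d/K]$ that send a coset to the sum of the cosets it contains. The group $W_\mu$ acts through its action on $S_d/S_\mu$.
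\end{definition}

This functor preserves colimits. If $k_\mu\ne0$, write $\mu_j=p^{r_j}$ (all $r_j=0$ if $\mu=(1^d)$) and set
\[
T_\mu(V)=(k_\mu\otimes V)^{(r_1)}\otimes_{k_\mu}\dots\otimes_{k_\mu}(k_\mu\otimes V)^{(r_\ell)} .
\]

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[\rm(a)] $\Sch_\mu\Gamma^\Omega\simeq k_\mu[\Omega^{S_\mu}]$. A morphism $k\Omega\to k\Omega'$ is sent to the submatrix indexed by the fixed points. In particular $\Sch_\mu$ takes values in $k_\mu W_\mu\Mod$.
\item[\rm(b)] If $k_\mu\neq0$, then $\Sch_\mu\simeq\langle T_\mu,-\rangle$, with $W_\mu$ permuting the factors of $T_\mu$.
\item[\rm(c)] $\Sch_\mu:\Rep\to k_\mu W_\mu\Mod$ has a fully faithful right adjoint $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By definition $\Sch_\mu\Gamma^\Omega$ is $(k\Omega)^{S_\mu}$ modulo the transfers from all $K$. The $S_\mu$-orbit sums form a basis of $(k\Omega)^{S_\mu}$. The sum over a nontrivial orbit is a transfer from the stabilizer of one of its points. The transfer of any $K$-orbit sum is a multiple of an $S_\mu$-orbit sum, and for a point fixed by $S_\mu$ the multiple is $[S_\mu:K]$. Hence taking the coefficients of the fixed points identifies the quotient with $k_\mu[\Omega^{S_\mu}]$.

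(b) The fixed points in $\{1,\dots,n\}^d$ are the sequences that are constant on the blocks of $\mu$. For a generic matrix $g$, the corresponding submatrix of $g^{\otimes d}$ has entries $\prod_j g_{u_jv_j}^{\mu_j}$. This is the matrix of $T_\mu(g)$. So the two functors agree on the representable functors $\Gamma^d_{k^n}$, and both preserve colimits.

(c) The right adjoint sends $N$ to the presheaf $k\Omega\mapsto\Hom_{W_\mu}(k_\mu[\Omega^{S_\mu}],N)$. We have $(S_d/S_\mu)^{S_\mu}=W_\mu$ and $(S_d/K)^{S_\mu}=\emptyset$. So this presheaf has value $N$ at $S_d/S_\mu$ and $0$ at every $S_d/K$. Thus the counit $\Sch_\mu UN\to N$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:monoidal}
\begin{enumerate}
\item[\rm(a)] The functors $\Sch_\mu$ and $\LS_\mu:\D(\Rep)\to\D(k_\mu W_\mu\Mod)$ are symmetric monoidal, for the Kronecker product over $k_\mu$ and its derived functor.
\item[\rm(b)] The canonical map
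\[
\theta_{X,Y}:\LS_\mu\,\RH(X,Y)\to\RHom_{k_\mu}(\LS_\mu X,\LS_\mu Y)
\]
is an isomorphism for all $X,Y$ if and only if $k_\mu$ is perfect over $k$.
\item[\rm(c)] If $X\in\D^-(\Rep)$ and $\LS_\mu X=0$ for all $\mu$, then $X=0$. Likewise, a functor killed by every $\Sch_\mu$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $(\Omega\times\Omega')^{S_\mu}=\Omega^{S_\mu}\times\Omega'^{S_\mu}$, and passing to these submatrices commutes with tensor products of matrices. So $\Sch_\mu$ is symmetric monoidal on $\Y$, hence on $\Rep$ and on complexes. It sends a cellular complex to a complex that is K-projective over $k_\mu$. Such complexes compute the derived Kronecker product, which gives the derived statement.

(b) We may assume $k_\mu\ne0$. Suppose that $k_\mu$ is perfect. We claim that $T_\mu$ is a perfect object of $\D(\Rep)$. For $\mu=(1^d)$ it is projective. Otherwise take a finite resolution by finitely generated projectives over $\mathbb F_p$, using (F4), and extend scalars to $k_\mu$. This resolves $T_\mu$ by summands of functors $k_\mu\otimes_k\Gamma^\Omega$. These are perfect, because $k_\mu$ is perfect and $\Gamma^\Omega$ has projective values. This proves the claim.

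Each $\langle\Gamma^d_V,-\rangle$ is exact and preserves products. By the claim and Proposition~\ref{prop:basic}(b), $\LS_\mu$ preserves products. For fixed $Y$, the objects $X$ for which $\theta_{X,Y}$ is invertible therefore form a localizing subcategory. It contains the dualizable generators $\Gamma^\Omega$, because monoidal functors preserve duals. So it is the whole category.

Conversely, take $X=M\otimes_k\Gamma^d$ with $M\in\D(k)$, and $Y=\Gamma^d$. Since $\Gamma^d$ has finitely generated projective values, $\RH(X,Y)=\RHom_k(M,k)\otimes_k\Gamma^d$. Then $\theta_{X,Y}$ is the canonical map
\[
k_\mu\otimes^{\mathbf L}_k\RHom_k(M,k)\to\RHom_k(M,k_\mu).
\]
If it is invertible for $M=k_\mu$, then $k_\mu$ is dualizable in $\D(k)$, that is, perfect.

(c) Given a functor $Z\ne0$, choose $\mu$ with as many parts as possible such that $\Hom(\Gamma^\mu,Z)\ne0$. Then $\Sch_\mu Z=\Hom(\Gamma^\mu,Z)\ne0$. If $Z=\Hh^t(X)$ is the top cohomology of $X$, then $\Hh^t(\LS_\mu X)=\Sch_\mu Z$.
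\end{proof}

The condition in (b) holds for every $\mu$ if $k$ is a domain or an algebra over a field. It fails for $k=\mathbb Z/p^2$ and $\mu=(p)$.

\subsection{There are no other tensor functors}

Let $\C$ be any target. We say that a tensor functor $\Phi:\Rep\to\C$ has \emph{type $\mu$} if $\Phi(\varepsilon):\Phi\Gamma^\mu\to\one$ is an epimorphism and $\Phi\Gamma^{S_d/K}=0$ for every Young subgroup $K\subsetneq S_\mu$.

\begin{theorem}\label{thm:universal}
The assignment $\Psi\mapsto\Psi\circ\Sch_\mu$ is an equivalence from the category of tensor functors $k_\mu W_\mu\Mod\to\C$ to the category of tensor functors $\Rep\to\C$ of type $\mu$. If $\C$ is symmetric, the same holds for symmetric tensor functors.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basic}(a), $\Sch_\mu$ has type $\mu$. Hence so does every $\Psi\circ\Sch_\mu$.

Let $\Phi$ have type $\mu$, and put $B=\Phi\Gamma^\mu$. Multiplication by $[S_\mu:K]$ on $\Gamma^\mu$ factors through $\Gamma^{S_d/K}$. So $k$ acts on $B$ through $k_\mu$. We claim that there is a natural isomorphism
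\begin{equation}\label{eq:key}
B\otimes\Phi X\simeq(\Sch_\mu X)\otimes_kB,
\end{equation}
where $-\otimes_kB:k\Mod\to\C$ is the colimit preserving functor that sends $k$ to $B$.

Give $\Omega^{S_\mu}$ the trivial $S_d$-action, and consider the injection of $S_d$-sets
\[
S_d/S_\mu\times\Omega^{S_\mu}\longrightarrow S_d/S_\mu\times\Omega,\qquad(gS_\mu,\omega)\mapsto(gS_\mu,g\omega).
\]
Let $\iota_\Omega$ and $\pi_\Omega$ be the resulting inclusion and projection in $\Y$. Every orbit outside the image is isomorphic to some $S_d/K$. Thus $\Phi(\iota_\Omega)$ and $\Phi(\pi_\Omega)$ are inverse isomorphisms. For $f:k\Omega\to k\Omega'$ with matrix $(f_{\omega'\omega})$, equivariance gives
\[
\pi_{\Omega'}(1\otimes f)\iota_\Omega\,(gS_\mu,\omega)=\sum_{\omega'\in\Omega'^{S_\mu}}f_{\omega'\omega}\,(gS_\mu,\omega').
\]
By Proposition~\ref{prop:basic}(a), this proves~\eqref{eq:key} naturally on $\Y$. Both sides preserve colimits, so the claim follows.

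The object $B$ is its own left and right dual, so $B\otimes-$ is exact. It kills no nonzero object $Z$, since $B\otimes Z\to Z$ is an epimorphism. Hence it reflects isomorphisms. By~\eqref{eq:key}, $\Phi$ inverts every morphism that $\Sch_\mu$ inverts. In particular it inverts the unit $X\to U\Sch_\mu X$. So $\Phi\simeq\Psi\circ\Sch_\mu$ with $\Psi=\Phi U$. The functor $\Psi$ preserves colimits, because $\operatorname{colim}N_i\simeq\Sch_\mu(\operatorname{colim}UN_i)$.

Finally, each cartesian power of $\Sch_\mu$ has a fully faithful right adjoint. Precomposition with it is therefore fully faithful on functor categories. So the isomorphism $\Phi X\otimes\Phi Y\simeq\Phi(X\ip Y)$ comes from a unique natural isomorphism $\Psi M\otimes\Psi N\simeq\Psi(M\otimes N)$. For the same reason the unit, associativity and symmetry conditions descend, and so do monoidal natural transformations.
\end{proof}

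\begin{theorem}\label{thm:class}
Let $\C$ be admissible and let $\Phi:\Rep\to\C$ be a tensor functor. There is exactly one partition $\mu$ for which $\Phi\simeq\Psi\circ\Sch_\mu$ with $\Psi$ a tensor functor. It satisfies $k_\mu\ne0$, and $\Psi$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
We have $\Phi\Gamma^d=\one\ne0$. Choose $\mu$ with as many parts as possible such that $B=\Phi\Gamma^\mu\ne0$. The evaluation $B\otimes B\to\one$ is an epimorphism, and it factors through $\Phi(\varepsilon)$. So $\Phi$ has type $\mu$, and Theorem~\ref{thm:universal} applies. Since $\Psi(k_\mu)=\one$, we have $k_\mu\ne0$.

Suppose $\Phi$ also has type $\nu$. Then $\Phi\Gamma^\nu\ne0$, so $\Sch_\mu\Gamma^\nu\ne0$, so $S_\mu$ lies in a conjugate of $S_\nu$. The same holds with $\mu$ and $\nu$ exchanged. Hence $\mu=\nu$.
\end{proof}

Some hypothesis on $\C$ is needed. Over a field of characteristic $p\le d$, every $\Sch_\mu$ kills a nonzero object, so the identity of $\Rep$ factors through none of them. For a general target, Theorem~\ref{thm:universal} is the exact criterion.

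\begin{corollary}
In Theorem~\ref{thm:class}, $\Phi$ factors through the classical Schur functor in each of the following cases: $\Phi$ is exact; $\Phi$ preserves internal homs; no prime number is zero in $\operatorname{End}(\one)$.
\end{corollary}

\begin{proof}
Suppose $\mu\ne(1^d)$. Then a prime kills $\one=\Psi(k_\mu)$. Also $\Phi(\otimes^d)=0$, so $\Phi$ does not preserve the monomorphism $\Gamma^d\to\otimes^d$. Lastly let $Q=\coker(\varepsilon:\otimes^d\to\Gamma^d)$. Then $\mathbb H(Q,\Gamma^d)=\ker(\Gamma^d\to\otimes^d)=0$. But $\Phi Q=\one$, so the internal hom from $\Phi Q$ to $\Phi\Gamma^d$ is $\one\ne0$.
\end{proof}

\begin{remark}
Let $k$ be an algebraically closed field of characteristic $p$. By~\eqref{eq:key}, $\Psi$ is exact and faithful. Tannaka duality for $W_\mu$~\cite{DM} then shows that the symmetric tensor functors $\Rep\to kG\Mod$ are classified by a partition $\mu$ of $d$ into powers of $p$, together with a conjugacy class of homomorphisms $G\to W_\mu$.
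\end{remark}

At the derived level we need not assume that functors are sent to complexes in any particular range of degrees.

\begin{theorem}\label{thm:derived}
Let $\C$ be $RG\Mod$ with $\operatorname{Spec}R$ nonempty and connected, or the ind-completion of a tensor category. Let $\Phi:\D(\Rep)\to\D(\C)$ be a strong monoidal triangulated functor that preserves coproducts. Then there are a unique $\mu$ and a tensor functor $\Psi:k_\mu W_\mu\Mod\to\C$ with natural isomorphisms
\[
\Hh^i(\Phi X)\simeq\Hh^i\big(\mathbf L(\Psi\circ\Sch_\mu)X\big)\qquad(i\in\mathbb Z).
\]
If $\Phi$ comes from an exact functor of derived $\infty$-categories, then $\Phi\simeq\mathbf L(\Psi\circ\Sch_\mu)$.
\end{theorem}

\begin{proof}
{\it Step 1.} The complex $P=\Phi(\Gamma^d_{k^d})$ is dualizable, and each $P^{\otimes n}$ is a summand of a finite sum of copies of $P$. We show that $P$ lies in degree $0$.

In the first case $P$ is perfect over $R$. Suppose its derived fibre at a residue field has cohomology in degree $t$. By the K\"unneth formula the fibre of $P^{\otimes n}$, and hence that of $P$, has cohomology in degree $nt$ for every $n\geq1$. Boundedness forces $t=0$. So $P$ is a finitely generated projective $R$-module in degree $0$. In the second case $\Hh^*(P)$ is a dualizable graded object, so it is bounded. The same argument applies, as a tensor product of nonzero objects is nonzero.

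Thus $\Phi$ restricts to a strong monoidal functor $\Y\to\C$. By Theorem~\ref{thm:class}, its extension $\Phi_0$ to $\Rep$ has the form $\Psi\circ\Sch_\mu$. The partition $\mu$ is determined by which $\Phi\Gamma^\lambda$ vanish.

\medskip

{\it Step 2.} Let $X$ be cellular. If $X^i=0$, then $\Hh^i(\Phi X)=0$. This follows for the subcomplexes $X_n$ by induction, and for $X$ because it is their homotopy colimit. Applying this to stupid truncations, we get for any cellular $X$
\[
\Hh^i(\Phi X)\simeq\Hh^i\Phi(X^{i-1}\to X^i\to X^{i+1}).
\]
Each $\Phi X^j=\Phi_0X^j$ lies in $\C$. So the long exact sequences for the stupid filtration identify the right side with $\Hh^i(\Phi_0X)$, naturally in $X$.

Finally, the derived $\infty$-category of $\Rep$ is the presentable stable $\infty$-category freely generated by the additive category $\Y$; see~\cite[Sections 1.3.3, 1.4.4]{Lu}. Colimit preserving functors out of it are determined by their restrictions to $\Y$. This gives the last assertion.
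\end{proof}

\begin{remark}
Theorem~\ref{thm:monoidal}(c) does not extend to all unbounded complexes, even if one uses every functor allowed in Theorem~\ref{thm:derived}. Let $k$ be a field of characteristic $p\le d$ and let $\sigma$ be a $p$-cycle. Let $X$ have $\otimes^d$ in every degree, with differentials alternately $1-\sigma$ and $1+\sigma+\dots+\sigma^{p-1}$. The differentials of $X(k)$ vanish, so $X$ is not acyclic. By (F4), $X$ is K-projective. But $\Sch X$ is acyclic, and all the other $\Sch_\mu X$ are zero. As $\Psi$ is exact by~\eqref{eq:key}, we get $\Phi X=0$ for every $\Phi$.
\end{remark}

\subsection{Internal tensor product and wreath products}

From now on $k$ is a field of characteristic $p$ and $\mu=(p^{r_1},\dots,p^{r_\ell})$. Put
\[
h_\mu(X)=\Hh^*(\LS_\mu X),\qquad A_\mu=\Ext^*(T_\mu,T_\mu).
\]
By Proposition~\ref{prop:basic}(b), $h_\mu(X)$ is a graded $A_\mu$-module.

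For a functor $Z$, let $t^*Z$ be the bifunctor $(V,V')\mapsto Z(V\otimes V')$. The functor $t^*$ is exact, and $t^*T_\mu\simeq T_\mu\boxtimes T_\mu$. By (F3) it induces an algebra homomorphism $\delta:A_\mu\to A_\mu\otimes A_\mu$. The associativity, symmetry and unit constraints of $\otimes$ make $A_\mu$ a graded cocommutative bialgebra. We first determine $A_{(p^r)}=E_r$. Its algebra structure is known from~\cite{FS}; what we need is the coproduct.

\begin{proposition}\label{prop:alpha}
The bialgebra dual to $E_r$ is $k[x]/(x^{p^r})$, with $x$ primitive and dual to a class of degree $2$. Thus $E_r$ is the group algebra of $\alpha_{p^r}$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$ and, by base change, $k=\mathbb F_p$. Then $I^{(r)}\circ F\simeq F^{(r)}$ naturally in $F$. Choose a nonzero $e_j\in E_r^{2j}$ for $0\le j<p^r$, and let $(x_j)$ be the dual basis. We claim that
\begin{equation}\label{eq:power}
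x_j^p\ne0\qquad\text{whenever }0<pj<p^r.
\end{equation}
Put $e=e_{pj}$, and let $z\in E_r^{\otimes p}$ be its iterated coproduct. We must show that the coefficient $c$ of $e_j^{\otimes p}$ in $z$ is nonzero.

Precomposition with a finitely generated functor $F$ is exact. It takes $e$ to a class $e_F\in\Ext^{2pj}(F^{(r)},F^{(r)})$. For $f:F\to F'$ we have $f^{(r)}e_F=e_{F'}f^{(r)}$. Now the two composites of canonical maps
\[
\Gamma^p\xrightarrow{\ a\ }\otimes^p\xrightarrow{\ b\ }\Sym^p,\qquad
\Gamma^p\xrightarrow{\ v\ }I^{(1)}\xrightarrow{\ \varphi\ }\Sym^p
\]
are equal, since after any extension of scalars both send $u^{\otimes p}$ to $u^p$. Therefore
\begin{equation}\label{eq:two}
b^{(r)}\,e_{\otimes^p}\,a^{(r)}=\varphi^{(r)}\,e_{I^{(1)}}\,v^{(r)}
\quad\text{in }\Ext^{2pj}(\Gamma^{p(r)},\Sym^{p(r)}).
\end{equation}

Consider the left side. The class $e_{\otimes^p}$ is the image of $z$ under the cup product. Since $a$ and $b$ are invariant under $S_p$ and all degrees are even, composing the cup product with $a^{(r)}$ and $b^{(r)}$ gives a map that factors through $\Sym^p(E_r)$. The tensor $z$ is symmetric, so it is a combination of $S_p$-orbit sums of tensors $e_{j_1}\otimes\dots\otimes e_{j_p}$. Such an orbit has size divisible by $p$ unless all its indices are equal. So the image of $z$ in $\Sym^p(E_r)$ is $c\,e_j^p$. Hence the left side of~\eqref{eq:two} vanishes if $c=0$.

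Now consider the right side. By (F1), $e_{I^{(1)}}$ spans $E_{r+1}^{2pj}$. Under (F2), the map $y\mapsto\varphi^{(r)}yv^{(r)}$ on $E_{r+1}$ becomes
\[
\Ext^*\big(I^{(1)},(I^{(1)})_{E_r}\big)\longrightarrow\Ext^*\big(\Gamma^p,\Sym^p_{E_r}\big).
\]
This map is injective on $\Hom$, because $v$ is an epimorphism and $\varphi$ is a monomorphism. The space $\Hom(I^{(1)},(I^{(1)})_{E_r})$ is $E_r$ with its degrees multiplied by $p$. It is nonzero in degree $2pj$. So the right side of~\eqref{eq:two} is nonzero, and~\eqref{eq:power} follows.

Let $x=x_1$. By~\eqref{eq:power} and induction, $x^{p^{r-1}}\ne0$. For degree reasons $x$ is primitive and $x^{p^r}=0$. Let $n$ be least with $x^n=0$. Applying the coproduct gives $\binom ni=0$ in $k$ for $0<i<n$, so $n$ is a power of $p$. Hence $n=p^r$, and the powers of $x$ form a basis.
\end{proof}

\begin{theorem}\label{thm:wreath}
Let $a_r$ be the number of parts of $\mu$ equal to $p^r$.
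\begin{enumerate}
\item[\rm(a)] The bialgebra $A_\mu$ is the group algebra of $G_\mu=\prod_r\alpha_{p^r}\wr S_{a_r}$. It lies in even degrees, and its top degree is $2(d-\ell)$.
\item[\rm(b)] For all $X,Y\in\D(\Rep)$ there are natural isomorphisms of graded $G_\mu$-modules
\[
h_\mu(X\Lip Y)\simeq h_\mu(X)\otimes h_\mu(Y),\qquad
h_\mu(\RH(X,Y))\simeq\Hom_k^*(h_\mu(X),h_\mu(Y)).
\]
\item[\rm(c)] Every homogeneous natural endomorphism of the graded vector space $h_\mu(X)$ that commutes with shifts is the action of a unique element of $A_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (F3) and the additivity of Frobenius twists,
\[
A_\mu\simeq\bigoplus_{f}\ \bigotimes_{i=1}^\ell\Ext^*\Big(I^{(r_i)},\bigotimes_{j\in f^{-1}(i)}I^{(r_j)}\Big),
\]
where $f$ runs over the maps from $\{1,\dots,\ell\}$ to itself. In a nonzero summand the polynomial degrees must match. So $f$ is surjective, hence bijective, and then $f\in W_\mu$. Thus cup products and permutations of factors give
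\[
A_\mu=(E_{r_1}\otimes\dots\otimes E_{r_\ell})\rtimes W_\mu .
\]
The isomorphism $t^*T_\mu\simeq T_\mu\boxtimes T_\mu$ is defined factor by factor. So $\delta(w)=w\otimes w$ for $w\in W_\mu$, and each $E_{r_j}$ is a sub-bialgebra. Now apply Proposition~\ref{prop:alpha}.

(b) There is an isomorphism $\langle Z,X\ip Y\rangle\simeq\langle t^*Z,X\boxtimes Y\rangle$, natural in all three variables, where the right side is the analogous pairing of bifunctors. Indeed both sides preserve colimits in $X$ and $Y$, and both equal $Z(V\otimes V')$ for $X=\Gamma^d_V$ and $Y=\Gamma^d_{V'}$.

For cellular $X$ and $Y$, both sides preserve quasi-isomorphisms in $Z$. So the isomorphism is natural for morphisms $Z\to Z'$ in the derived category. For $Z=T_\mu$ it is the monoidal structure of Theorem~\ref{thm:monoidal}(a). Naturality with respect to $e:T_\mu\to T_\mu[n]$ says that $e$ acts on $h_\mu(X)\otimes h_\mu(Y)$ as $\delta(e)$. This proves the first isomorphism.

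It follows that evaluation gives a $G_\mu$-linear map $h_\mu(\RH(X,Y))\otimes h_\mu(X)\to h_\mu(Y)$. Its adjoint $\Hh^*(\theta_{X,Y})$ is then $G_\mu$-linear, and is bijective by Theorem~\ref{thm:monoidal}(b).

(c) We have $\langle Z,X\rangle^*\simeq\Hom(X,Z^\circ)$, as one checks on representable $X$. Hence $\Hh^i(\LS_\mu X)^*\simeq\Ext^{-i}(X,T_\mu^\circ)$. By the Yoneda lemma, the transpose of a natural endomorphism of degree $n$ is given by a unique element of $\Ext^n(T_\mu^\circ,T_\mu^\circ)$. This element is the Kuhn dual of a unique element of $A_\mu^n$, which acts as required.
\end{proof}

\subsection{Internal tensor product and simple functors}

Let $\lambda$ be a partition of $d$. Write $\lambda=\sum_rp^r\lambda^r$ with each $\lambda^r$ $p$-restricted.

\begin{theorem}\label{thm:bound}
For an integer $i\ge0$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $L(\lambda)$ is a composition factor of $\Hh^{-i}(X\Lip Y)$ for some finitely generated $X,Y$.
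\item[\rm(b)] $L(\lambda)$ is a composition factor of $\Hh^i\RH(X,Y)$ for some finitely generated $X,Y$.
\item[\rm(c)] $i\le2\sum_r(p^r-1)|\lambda^r|$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Hh^{-i}(X\Lip Y)^\circ\simeq\Hh^i\RH(X,Y^\circ)$ by~\cite[Lemma 2.8.1]{KSS}, and simple functors are self-dual. So (a) and (b) are equivalent.

Let $\mu$ have $|\lambda^r|$ parts equal to $p^r$ for each $r$, and $\ell$ parts in all. The bound in (c) is $2(d-\ell)$. Steinberg's theorem gives $L(\lambda)=\bigotimes_rL(\lambda^r)^{(r)}$. By the theorem of Clausen and James, a restricted simple functor is a quotient of a tensor power. (See~\cite[Section 4]{To18} for both.) Hence $L(\lambda)$ is a quotient of $T_\mu$. Moreover each $L(\lambda^r)$ has a nonzero $(1,\dots,1)$-weight space, so $L(\lambda)$ has a nonzero $\mu$-weight space.

Assume (b). Then the $\mu$-weight space of $\Hh^i\RH(X,Y)$, which is $\Ext^i(\Gamma^\mu\ip X,Y)$, is nonzero. By~\cite[Lemma 3.2.2]{KSS}, $\Gamma^\mu\ip X$ is the diagonal evaluation of the component of multidegree $\mu$ in $X(V_1\oplus\dots\oplus V_\ell)$. By (F3), our weight space is therefore an $\Ext^i$ group over the tensor product of the Schur algebras $S_k(\mu_j,\mu_j)$. Simple modules over Schur algebras are absolutely simple. So the simple modules of this tensor product are external products of simple modules. By (F4), its global dimension is at most $\sum_j2(\mu_j-1)=2(d-\ell)$. This proves (c).

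Assume (c). Since $(T_\mu)_V\simeq T_\mu(V)\otimes T_\mu$, we have
\[
\Hh^i\RH(X,T_\mu)\simeq\Ext^i(X,T_\mu)\otimes T_\mu .
\]
It remains to find $X$ with $\Ext^i(X,T_\mu)\ne0$. For $i=0$ take $X=T_\mu$. For $i>0$ let $X$ be a $(2(d-\ell)-i)$-th syzygy of $T_\mu$. Then $\Ext^i(X,T_\mu)\simeq A_\mu^{2(d-\ell)}$, which is nonzero by Theorem~\ref{thm:wreath}(a).
\end{proof}

\end{document}
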